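\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\rv}{r_{\rm vdW}}
\newcommand{\kz}{\kappa_{\rm ZR}}
\newcommand{\aeff}{a_{\rm eff}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\re}{\mathop{\rm Re}}
\begin{document}

\title{The three-body parameter of lithium-6 beyond the zero-range approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the three-body parameter (3BP) of $^6$Li including corrections of
first order in the range of the interaction. We show that the three coupled
integral equations for distinguishable atoms with unequal negative scattering
lengths reduce exactly, at threshold, to a single equation. This gives explicit
upper and lower bounds on the position of an Efimov resonance in zero-range
theory, which for $^6$Li are 0.15\% apart. We then derive the range correction
for unequal scattering lengths. It contains one nonuniversal length, which we
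take from published calculations for van der Waals potentials. The
excited-state resonance then gives $\kappa_*\rv=0.222(3)$ in place of the
accepted value $0.212(2)$. The equivalent resonance position for identical
bosons, $-161(2)\,\rv$, is almost independent of the nonuniversal length and
agrees with single-channel van der Waals theory. The known difference between
$^6$Li and Cs persists, but it is the Cs value that departs from this theory.
\end{abstract}
\maketitle

\section{Introduction}

Three particles with resonant interactions form a geometric series of bound
states \cite{Efimov,BH,NE}. For equal masses the period of the series is
$\lambda_0=e^{\pi/s_0}=22.694$, with $s_0=1.00624$, and its overall position is
set by a three-body parameter (3BP). In an ultracold gas each of these Efimov
states produces a loss resonance where it meets the three-atom threshold
\cite{Kraemer}. For broad Feshbach resonances the 3BP is close to a fixed
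multiple of the van der Waals length $\rv$ \cite{Berninger,Wang}.

Excited states provide the sharpest tests of this van der Waals universality.
Huang, O'Hara, Grimm, Hutson and Petrov \cite{Huang} fitted a zero-range,
finite-temperature model to the excited-state resonance observed in a
three-component gas of $^6$Li \cite{Williams}. They obtained
$\kappa_*\rv=0.212(2)$, or $a_-^*=-7.11(6)\,\rv$. This is about 20\% away from
the result for Cs \cite{Cs}, and they concluded that existing theory did not
account for it. To our knowledge it has remained the best determination, and
the review \cite{NE} lists it as a deviation from van der Waals universality.

That determination relies on an estimate that range corrections to the
excited-state resonance are about 1\%. Such corrections have been worked out to
first order for identical bosons \cite{JPP,Ji} and for heteronuclear mixtures
\cite{Acharya}. In $^6$Li, however, the three scattering lengths differ by up
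to a factor of three. Both its zero-range equations \cite{Braaten,Huang} and
finite-range models \cite{NU} have so far been solved numerically.

In this Article we treat the unequal scattering lengths analytically and
include the range. In Sec.~\ref{sec:3BP} we define the 3BP and show from
published results that the correction for bosons is 4--5\%. In
Sec.~\ref{sec:three} we reduce the three-fermion problem to one equation and
bound the resonance position. In Sec.~\ref{sec:range} we derive the range
correction for three distinguishable atoms. In Sec.~\ref{sec:exc} we obtain the
3BP of $^6$Li, and in Sec.~\ref{sec:ground} we consider the ground-state
resonances. In Sec.~\ref{sec:concl} we compare with theory and with Cs. We use
no new data, fits or simulations. The new constants are given by explicit
integrals, which we tabulate so that they can be checked by hand.

\section{Three-body parameter}
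\label{sec:3BP}

We set $\hbar=m=1$. Let $\kappa^{(n)}$ be the binding wavenumber of the $n$th
trimer at infinite scattering length, and let $a_-^{(n)}$ be the scattering
length at which it reaches threshold. As in Ref.~\cite{Huang}, the 3BP is
\begin{equation}
\kappa_*=\lim_{n\to\infty}\lambda_0^n\kappa^{(n)},\qquad
a_-^*=\lim_{n\to\infty}\frac{a_-^{(n)}}{\lambda_0^n}=-\frac{\theta}{\kappa_*},
\end{equation}
with $\theta=1.50763$ \cite{GME}. We write $\kz$ for the value that zero-range
theory assigns to a particular resonance. The fit of Ref.~\cite{Huang}
determines $\kz$, and our aim is to find $\kappa_*$.

For identical bosons with effective range $r$, Ji {\it et al.} \cite{Ji} showed
that to first order
\begin{equation}
a_i^{(n)}=\lambda_0^n\theta_i/\kappa_*+(J_i-n\sigma)\,r .
\label{eq:ji}
\end{equation}
Here $i=-,+,*$ labels three-atom resonances, recombination minima and
atom-dimer resonances. The universal constants are $\theta_-=-\theta$,
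$\theta_+=0.316473$, $\theta_*=0.0707645$, $\sigma=1.095$, $J_+-J_-=0.548$ and
$J_*-J_-=1.250$. One nonuniversal quantity remains, which we take to be the
length $\ell=(\sigma-J_-)r$. With $A=\lambda_0|a_-^*|$, Eq.~(\ref{eq:ji}) gives
\begin{eqnarray}
|a_-^{(1)}|&=&A+\ell,\nonumber\\
a_+^{(1)}&=&0.20991A-\ell+0.548\,r,\label{eq:ell}\\
a_*^{(2)}&=&1.06522A-\ell+0.155\,r.\nonumber
\end{eqnarray}

Mestrom {\it et al.} \cite{Mestrom} calculated all three features for
Lennard-Jones potentials, for which $r=2.79\,\rv$ \cite{Gao}. Their results
overdetermine $A$ and $\ell$, and Table~\ref{tab:cal} shows the solutions. A
separable $s$-wave approximation \cite{Li} gives a different $a_-^{(1)}$ but a
similar $\ell$. We adopt
\begin{equation}
\ell=7(1)\,\rv
\label{eq:ellval}
\end{equation}
for a single channel with a van der Waals tail. The correction $\ell/A$ is thus
about 4.5\%. Two broad-resonance models with Gaussian form factors
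\cite{Deltuva,Schmidt} give 3.7\% and 4.2\%, as follows from the ratios of
successive resonances collected in Ref.~\cite{Ji}. The correction is therefore
several times the 0.9\% uncertainty quoted for $^6$Li.

\begin{table}
\caption{Published Efimov features of identical bosons in units of $\rv$, and
the solutions of Eq.~(\ref{eq:ell}). LJ1 and LJ2 denote the first two poles of
the scattering length of a Lennard-Jones potential \cite{Mestrom}. The last row
is the separable model of Ref.~\cite{Li}, as averaged in Ref.~\cite{Mestrom}.}
\label{tab:cal}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Model & $a_-^{(1)}$ & Second input & $\ell$ & $\kappa_*\rv$\\ \hline
LJ1 & $-161$ & $a_*^{(2)}=157$ & 7.2 & 0.223\\
LJ1 & $-161$ & $a_+^{(1)}=27.2$ & 6.7 & 0.222\\
LJ2 & $-164$ & $a_*^{(2)}=160$ & 7.3 & 0.218\\
LJ2 & $-164$ & $a_+^{(1)}=27.9$ & 6.7 & 0.217\\
Separable & $-187$ & $a_+^{(1)}=33.5$ & 6.0 & 0.189
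\end{tabular}
\end{ruledtabular}
\end{table}

\section{Efimov states in a three-component Fermi gas}
\label{sec:three}

\subsection{Three-fermion system}

Let $\alpha_i=-1/a_{jk}>0$ and $r_i$ refer to the pair that does not contain
atom $i$. A bar denotes the average over $i=1,2,3$. At zero energy, the
Skorniakov--Ter-Martirosian (STM) equations \cite{Braaten,Petrov}, with an
effective-range term in the pair amplitudes, are
\begin{eqnarray}
&&\left(k+\alpha_i-\tfrac12r_ik^2\right)\chi_i=\sum_{j\ne i}X\chi_j,
\label{eq:stm}\\
&&(X\chi)(k)=\frac{2}{\sqrt3\,\pi}\int_0^\infty\!dk'
\ln\frac{k^2+kk'+k'^2}{k^2-kk'+k'^2}\,\chi(k').\nonumber
\end{eqnarray}
Here $k$ is $\sqrt3/2$ times the spectator momentum and $\chi_i/k$ is the
spectator function. In this section $r_i=0$. The 3BP enters through
\begin{equation}
\chi_i\simeq k^{-1}\sin\varphi,\quad \varphi=s_0\ln(2k/\kappa_*),
\quad k\to\infty .
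\label{eq:bc}
\end{equation}
A resonance occurs when Eq.~(\ref{eq:stm}) has a square-integrable solution of
this form, up to normalization.

The symmetric combination of the $\chi_i$ is governed by the bosonic operator
$T_B=k-2X$, and the two other combinations by $T_F=k+X$. This decomposition is
familiar from the three-nucleon problem \cite{BHvK,VP}. With condition
(\ref{eq:bc}), $T_B$ is self-adjoint on $L^2(dk)$ \cite{MF}. The operator $T_F$
has no Efimov effect and needs no such condition.

The Mellin transform $\hat\chi(s)=\int_0^\infty k^{-s}\chi\,dk$ is unitary on
the line $s=\frac12+i\tau$, with measure $d\tau/2\pi$. It gives
$\widehat{T_j\chi}(s+1)=M_j(s)\hat\chi(s)$ for $j=B,F$, where
\begin{equation}
M_B=1-2x,\quad M_F=1+x,\quad
x(s)=\frac{4\sin(\pi s/6)}{\sqrt3\,s\cos(\pi s/2)} .
\end{equation}
In the strip $|\re s|<1$, the only zeros of $M_B$ are $\pm is_0$, and $M_F$ has
none.

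For an even function $R(s)$ that is positive on the imaginary axis and tends
rapidly to 1 along it, we define
\begin{equation}
C_R(s)=\exp\Big[-\frac12\int_{-\infty}^{\infty}\!dt\,\ln R(it)\,
\cot\pi(s-it)\Big]
\end{equation}
for $0<\re s<1$. The pole of the cotangent contributes $\mp\frac12\ln R$ to the
exponent on the two edges of the strip, and the cotangent is imaginary on its
center line. Hence
\begin{equation}
C_R(s+1)=R(s)C_R(s),\qquad |C_R(\tfrac12+i\tau)|=1,
\label{eq:C}
\end{equation}
and also $C_R(s)C_R(1-s)=1$.

\subsection{Reduction to a single equation}

Let $\Omega$ be the unitary operator that multiplies Mellin transforms by
$C_{M_F}$. Equation (\ref{eq:C}) states that $T_F\Omega=\Omega k$. Thus
$\Omega$ diagonalizes $T_F$, whose eigenvalues we call $y>0$.

Now write $\chi_i=\bar\chi+\zeta_i$ with $\bar\zeta=0$. Equation (\ref{eq:stm})
becomes
\begin{equation}
(T_F+\alpha_i)\,\zeta_i=-T_B\bar\chi-\alpha_i\bar\chi .
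\end{equation}
We invert the positive operator on the left and impose $\bar\zeta=0$. This
gives
\begin{equation}
\left[T_B+U(T_F)\right]\bar\chi=0,\qquad
U(y)=\frac{\sum_i\alpha_i/(y+\alpha_i)}{\sum_i1/(y+\alpha_i)} .
\label{eq:red}
\end{equation}
Conversely, each solution of Eq.~(\ref{eq:red}) gives a solution of
Eq.~(\ref{eq:stm}), with $\zeta_i=(T_F+\alpha_i)^{-1}[U(T_F)-\alpha_i]\bar\chi$.
In terms of $u=\Omega^{-1}\bar\chi$,
\begin{equation}
\frac{M_B(s)}{M_F(s)}\,\hat u(s)+\widehat{Uu}(s+1)=0 .
\end{equation}
This is a one-channel STM equation with a fixed kernel. All dependence on the
three scattering lengths is contained in the bounded local function $U(y)$.

The function $U$ satisfies $1/(y+U)=\overline{1/(y+\alpha_i)}$. Differentiating
and using the Cauchy--Schwarz inequality gives $U'\ge0$. Therefore
\begin{equation}
U_0\le U(y)\le\ab,\qquad U_0=1\big/\,\overline{|a_{jk}|} .
\label{eq:Ub}
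\end{equation}
With $\epsilon_i=\alpha_i/\ab-1$, $v=\overline{\epsilon_i^2}$,
$\mu=\epsilon_1\epsilon_2\epsilon_3$ and $K=1+y/\ab$, its explicit form is
\begin{equation}
U=\ab\,(1-D),\qquad D=\frac{vK-\mu}{K^2-v/2}.
\label{eq:D}
\end{equation}

\subsection{Equal scattering lengths}

For $\alpha_i=\alpha$ we have the bosonic problem, whose zero-energy solution
is known \cite{Macek,GME,Petrov}. We need it in the following form. Let
\begin{equation}
P(s)=\frac{\cos\pi s-\cosh\pi s_0}{\cos\pi s+\cosh\pi s_0},\quad
F(s)=\frac{C_{M_B/P}(s)}{\cosh\pi s_0-\cos\pi s}.
\end{equation}
Then $F(s+1)=-M_B(s)F(s)$, so that $\hat\chi_B=\alpha^{-s}F$ solves
$(T_B+\alpha)\chi_B=0$. The ratio of any other square-integrable solution to
this one is entire, has period 1 and grows at most as $e^{\pi|\tau|}$, so it is
constant. The poles at $\pm is_0$ reproduce Eq.~(\ref{eq:bc}) when $\alpha$
equals one of
\begin{equation}
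g_n=\frac{\kappa_*}{\theta\lambda_0^n},\qquad
\theta=2\exp\left[-\frac{\arg C_{M_B/P}(is_0)}{s_0}\right].
\label{eq:g}
\end{equation}

The simple eigenvalues $-g_n$ make up the entire negative spectrum of $T_B$. To
see this, consider the Mellin multiplier $Z=F\sin\pi s$. It obeys
$Z(s+1)=M_B(s)Z(s)$, and $|Z|$ lies between $1/\cosh\pi s_0$ and 1 on the center
line. For any square-integrable $f$ and $\alpha>0$, the function
$\chi=Z(k+\alpha)^{-1}Z^{-1}f$ therefore solves $(T_B+\alpha)\chi=f$. Unless
$\alpha=g_n$, adding a multiple of $\chi_B$ enforces Eq.~(\ref{eq:bc}), so
$T_B+\alpha$ is invertible.

We also need the distribution of $y$ in the eigenstate with eigenvalue $-g$.
For $g=1$, the function $u_0=\Omega^{-1}\chi_B$ has the transform
\begin{eqnarray}
\hat u_0(\tfrac12+i\tau)&=&
\frac{e^{i\beta(\tau)}}{\cosh\pi s_0+i\sinh\pi\tau},\label{eq:u0}\\
\beta(\tau)&=&\frac12\int_{-\infty}^\infty dt\,L(t)\tanh\pi(\tau-t),\nonumber
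\end{eqnarray}
where $L(t)=\ln[M_B/(PM_F)]$ at $s=it$. Its squared norm is
$2s_0/(\pi\sinh2\pi s_0)$. For general $g$, the variable $\xi=\ln(y/g)$ thus has
the universal probability density
\begin{equation}
w(\xi)=\frac{\sinh2\pi s_0}{8\pi s_0}
\left[\int d\tau\,e^{i\tau\xi}\,\hat u_0(\tfrac12+i\tau)\right]^2 .
\label{eq:w}
\end{equation}
We denote averages with this density by $\langle\cdots\rangle$.

Tables \ref{tab:tau} and \ref{tab:xi} give $\beta$ and $w$. The integrands are
analytic, so the trapezoidal rule converges exponentially. We use a step of 0.4
in $t$ and $\tau$ and a step of 1 in $\xi$. The periodic images generated by the
$\tau$ sum change $w$ by about $3\times10^{-4}$ at most, and we subtract them
using the large-$\xi$ asymptotic form. As checks, this grid reproduces
$\theta=1.5076$, and it gives the norm of $w$ to $10^{-4}$.

\begin{table}
\caption{The functions $L$ (even) and $\beta$ (odd) of Eq.~(\ref{eq:u0}), and
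the function $H$ of the Appendix.}
\label{tab:tau}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\tau$ & $L(\tau)$ & $\beta(\tau)$ & $H(\frac12+i\tau)$\\ \hline
0   & $-0.2735$ & $0$       & $0.070$\\
0.4 & $-0.3517$ & $-0.1325$ & $0.109+0.023i$\\
0.8 & $-0.5039$ & $-0.3027$ & $0.220+0.076i$\\
1.2 & $-0.5551$ & $-0.5065$ & $0.382+0.149i$\\
1.6 & $-0.4580$ & $-0.7025$ & $0.561+0.208i$\\
2.0 & $-0.3152$ & $-0.8562$ & $0.722+0.235i$\\
2.4 & $-0.1985$ & $-0.9610$ & $0.847+0.237i$\\
2.8 & $-0.1205$ & $-1.0272$ & $0.94+0.23i$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{The universal density $w$, the function $w_1$ of the Appendix, and $D$
for $^6$Li at 891~G with $y=0.943\,\ab\,e^\xi$. The remaining weight of $w$,
0.003, lies at $\xi\ge6$, where $D<0.001$.}
\label{tab:xi}
\begin{ruledtabular}
\begin{tabular}{rcrc}
$\xi$ & $w$ & $w_1$ & $D$\\ \hline
$-2$ & 0.0010 & $-0.001$ & 0.1648\\
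$-1$ & 0.0233 & $-0.002$ & 0.1403\\
0 & 0.1927 & 0.035 & 0.1005\\
1 & 0.4559 & 0.101 & 0.0572\\
2 & 0.2773 & 0.031 & 0.0264\\
3 & 0.0224 & $-0.008$ & 0.0107\\
4 & 0.0094 & 0.007 & 0.0041\\
5 & 0.0147 & 0.003 & 0.0015
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Bounds on the resonance position}

Suppose that Eq.~(\ref{eq:red}) has a solution. Equation (\ref{eq:Ub}) then
gives
\[
\left\|\left[T_B+\tfrac12(\ab+U_0)\right]\bar\chi\right\|
\le\tfrac12(\ab-U_0)\,\|\bar\chi\| ,
\]
so $T_B$ has spectrum in $[-\ab,-U_0]$. One of the $g_n$, which we call $g$,
therefore lies between $U_0$ and $\ab$. We define the effective scattering
length $\aeff=1/g$. It is the value of $|a|$ at which a system with three equal
scattering lengths and the same 3BP is resonant. We have shown that {\it $\aeff$
lies between the harmonic and arithmetic means of the three $|a_{jk}|$}.

Much tighter bounds hold when $\ab<\lambda_0U_0$, a condition that also makes
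$g$ unique. We use a projection argument of the Temple--Kato type \cite{Kato}.
Let $\chi_B$ be the normalized eigenvector for $-g$, and let $Q$ project onto
its orthogonal complement. There $T_B$ has no spectrum between $-\lambda_0g$ and
$-g/\lambda_0$. By Eq.~(\ref{eq:Ub}), the operator $G=Q(T_B+U)Q$ has none
between $\ab-\lambda_0g<0$ and $U_0-g/\lambda_0>0$, and is thus invertible.
Eliminating $Q\bar\chi$ from Eq.~(\ref{eq:red}) gives exactly
\begin{equation}
g=\langle U\rangle-\langle QU\chi_B|\,G^{-1}|QU\chi_B\rangle .
\end{equation}
The squared norm of $QU\chi_B$ is the variance
$\Delta^2=\langle U^2\rangle-\langle U\rangle^2$. Hence
\begin{equation}
\boxed{\;\langle U\rangle-\frac{\Delta^2}{U_0-g/\lambda_0}\le g\le
\langle U\rangle+\frac{\Delta^2}{\lambda_0g-\ab}\;}
\label{eq:bounds}
\end{equation}
with $U$ evaluated at $y=ge^\xi$. The resonance condition for any such set of
scattering lengths is thus bracketed by two averages over the fixed density $w$.

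Since $\Delta^2$ is of fourth order in the $\epsilon_i$, Eqs.~(\ref{eq:D}) and
(\ref{eq:bounds}) also give the exact expansion
\begin{equation}
1/\aeff=\ab\left[1-m_1v+m_2\mu+O(\epsilon^4)\right],
\label{eq:exp}
\end{equation}
where $m_n=\langle(1+e^\xi)^{-n}\rangle$, so that $m_1=0.271$ and $m_2=0.098$.
These results replace the heuristic effective scattering length of
Ref.~\cite{Wenz}, which Ref.~\cite{Huang} found to be off by 15\%.

\section{Finite-range theoretical approach}
\label{sec:range}

We now restore the $r_i$ and work to first order in them. Let $\chi$ and $\chi'$
obey Eq.~(\ref{eq:bc}) with parameters $\kappa$ and $\kappa'$. The products
$\langle\chi'|T_B\chi\rangle$ and $\langle T_B\chi'|\chi\rangle$ are integrals
of $M_B(s)\hat\chi(s)\hat\chi'(-s)$ along $\re s=-\frac12$ and $\re s=\frac12$,
respectively. The poles at $\pm is_0$ give
\begin{equation}
\langle\chi'|T_B\chi\rangle-\langle T_B\chi'|\chi\rangle
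=\tfrac12M'\sin[s_0\ln(\kappa'/\kappa)],
\label{eq:green}
\end{equation}
where $M'=1.35279$ is $dM_B(it)/dt$ at $t=s_0$. There is no such term for $T_F$.
If a small term $\delta V_i\chi_i$ is added to the left side of
Eq.~(\ref{eq:stm}), the trimer therefore stays at threshold provided that
\begin{equation}
\delta\ln\kappa_*=\frac{2}{s_0M'}\,
\overline{\langle\chi_i|\delta V_i|\chi_i\rangle},
\label{eq:pert}
\end{equation}
with $\chi_i$ normalized as in Eq.~(\ref{eq:bc}).

For $\delta V_i=-r_ik^2/2$ the integral diverges at large $k$. Inserting
$\chi_i={\rm Im}[e^{i\varphi}(k^{-1}+b_ik^{-2})]+O(k^{-3})$ into the zero-range
equations gives
\begin{equation}
b_i=-\frac{\ab}{M_B(1-is_0)}-\frac{\alpha_i-\ab}{M_F(1-is_0)} .
\end{equation}
Apart from terms that oscillate or vanish as the cutoff $\Lambda$ grows,
\begin{equation}
\int_0^\Lambda k^2\chi_i^2\,dk
=\frac\Lambda2+\re b_i\,\ln\frac{\Lambda}{\ab}+I_i ,
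\end{equation}
which defines the finite universal quantities $I_i$.

The effective-range expansion fails for $k\gtrsim1/\rv$. The contribution from
that region, together with the oscillating cutoff terms, can be expanded in the
$\alpha_i$, as for bosons \cite{JPP}. Its constant term is absorbed into
$\kappa_*$, and its linear term defines three lengths $c_i$. We obtain
\begin{eqnarray}
\ln\frac{\kappa_*}{\kz}&=&\overline{c_i\alpha_i}
-\frac{\overline{r_iI_i}}{s_0M'}\label{eq:gen}\\
&&+\left[\gamma_B\,\bar r\ab+\gamma_F\,\overline{r_i(\alpha_i-\ab)}\right]
\ln\frac1{\ab\rv},\nonumber
\end{eqnarray}
where
\begin{equation}
\gamma_j=\frac{1}{s_0M'}\re\frac1{M_j(1+is_0)} .
\end{equation}
With $x(1+is_0)=0.04780+0.51884i$, this gives $\gamma_B=0.3507$ and
$\gamma_F=0.5631$. The first constant reproduces the bosonic running found in
Ref.~\cite{Ji}, namely $0.351$ and $\sigma=\gamma_B\ln\lambda_0=1.095$. The
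second controls the additional running that appears when the effective ranges
differ.

If the short-range interaction is the same for all three pairs, then $r_i=r$ and
the $c_i$ are equal. Equation (\ref{eq:gen}) becomes
\begin{equation}
\ln\frac{\kappa_*}{\kz}=\ab\left[c+\gamma_Br\ln\frac1{\ab\rv}+r\Phi\right].
\label{eq:sym}
\end{equation}
Here $\Phi$ is $-\bar I/(s_0M'\ab)$ minus its value for equal scattering
lengths, which we have absorbed into $c$. It is a universal function of the
ratios of the scattering lengths. In the Appendix we show that
\begin{equation}
\Phi=-0.24\,v+O(\epsilon^3).
\label{eq:Phi}
\end{equation}

The length $c$ does not depend on the $\alpha_i$, so it is the same as for
identical bosons with the same interaction. For bosons at $a_-^{(1)}$, the
bracket in Eq.~(\ref{eq:sym}) equals $\ell$. Eliminating $c$, we find for the
excited-state resonance
\begin{equation}
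\boxed{\;\lambda_0|a_-^*|=\aeff-\aeff\ab
\left[\ell+r\Phi-\gamma_Br\ln(\aeff\ab)\right]\;}
\label{eq:main}
\end{equation}
where $\aeff=\lambda_0\theta/\kz$. Unequal scattering lengths thus require no
three-body input beyond that needed for bosons.

A nonzero energy $E$ enters the large-$k$ expansion of $\chi_i$ only at relative
order $E/k^2$. It leaves $c$ and $\gamma_B$ unchanged and affects only the
finite term $r\Phi$. Up to this small effect, the finite-temperature model of
Ref.~\cite{Huang} remains valid, provided that its 3BP is read as the slowly
varying $\kz$ of Eq.~(\ref{eq:sym}).

\section{Excited-state Efimov resonance}
\label{sec:exc}

Reference~\cite{Huang} places the resonance of $^6$Li at 891~G, where the
scattering lengths \cite{Zurn} are $-8671$, $-2866$ and $-5728\,a_0$, with $a_0$
the Bohr radius. These give $1/\ab=4696\,a_0$, $U_0=0.816\,\ab$, $v=0.2168$ and
$\mu=0.0527$. From Table~\ref{tab:xi}, $\langle D\rangle=0.0565$ and
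$\Delta^2=0.00093\,\ab^2$. Equation (\ref{eq:bounds}) yields
\begin{equation}
0.9422\le g/\ab\le0.9436 .
\label{eq:Li}
\end{equation}
The enhancement factor in Eq.~(\ref{eq:main}) is therefore $\aeff\ab=1.06$, and
$\Phi\approx-0.05$. Both vary negligibly over a few gauss.

Equation (\ref{eq:Li}) also provides a check on the zero-range analysis. It
gives $\aeff=4980(4)\,a_0$ at 891~G, or $\kz=0.00687\,a_0^{-1}$. This is 1.3\%
above the fitted value $\kz=0.00678(6)\,a_0^{-1}$ of Ref.~\cite{Huang}, a
difference that corresponds to about 2~G. We cannot trace its origin from the
published information. We use the fitted value, which is the primary result of
that work, and give the effect of the other choice below. With $\rv=31.26\,a_0$
it corresponds to $\aeff=161.4(1.4)\,\rv$.

At this field the electron spins are almost fully polarized, and the three
states differ mainly in nuclear spin. All three Feshbach resonances are strongly
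dominated by the entrance channel \cite{Huang}. We therefore take
$r_i=2.79\,\rv$, equal $c_i$, and the single-channel value (\ref{eq:ellval}) of
$\ell$. This is the model assumption in our determination. Correspondingly,
$\kappa_*$ refers to the system in which all three scattering lengths are made
infinite by adjusting the pair potentials at short distance.

The bracket in Eq.~(\ref{eq:main}) is then $6.8\,\rv$, and
\begin{equation}
\lambda_0|a_-^*|=(161.4-7.2)\,\rv=154.2(1.9)\,\rv .
\label{eq:A}
\end{equation}
The error combines five contributions in quadrature. The two main ones are the
original fit (0.9\%) and the uncertainty in $\ell$ (0.7\%). The other three are
estimates:
\begin{itemize}
\item Terms of second order in the range are of size
$(\ell\ab)^2\approx0.2\%$.
\item Differences between the $c_i$ of 10\% of $\ell$ would contribute 0.2\%.
\item Thermal effects on the correction contribute about 0.3\%. At 30~nK the
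energy dependence of $\Phi$ enters at order
$r\ab\times3k_BT/\ab^2\approx0.1\%$. In addition, the thermal shift of about 5\%
\cite{Huang} changes the value of $\ab$ at which Eq.~(\ref{eq:sym}) is sampled.
\end{itemize}

A second quantity can be extracted almost without knowledge of $\ell$. Identical
bosons with the short-range interaction of $^6$Li would have their excited-state
resonance at $|a_-^{(1)}|=\lambda_0|a_-^*|+\ell$. By Eq.~(\ref{eq:main}),
\begin{equation}
|a_-^{(1)}|=\aeff-0.06\,\ell+0.2\,\rv=161(2)\,\rv .
\label{eq:a1}
\end{equation}
Even setting $\ell=0$ changes this by only 0.3\%.

Using the scattering lengths at 891~G instead of the fitted $\kz$ would lower
the results (\ref{eq:A}) and (\ref{eq:a1}) by $2.1\,\rv$, and would give
$\kappa_*\rv=0.225$. It would increase the departure from the zero-range value
of Ref.~\cite{Huang}.

\section{Ground-state Efimov resonances}
\label{sec:ground}

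For the low-field resonances \cite{Ottenstein,Huckans}, Ref.~\cite{Huang}
obtained $\kz=0.00643\,a_0^{-1}$, with a systematic error of about 10\%. This
corresponds to $\aeff=7.5\,\rv$. The Lennard-Jones ground state reaches
threshold between $-9.6$ and $-10.0\,\rv$ \cite{Mestrom}, so the single-channel
model does not describe these resonances, and we do not explain them here.

We do not use them to fix $\ell$, for two reasons. The smallest scattering
length is only 3 to $4\,\rv$, comparable to $r$, so the range expansion is
uncontrolled. Moreover, the spin composition of the atoms changes between the
two field regions, and the short-range parameters need not be the same
\cite{Braaten}. If one nevertheless inserts both values of $\aeff$ into
Eq.~(\ref{eq:ji}), the result is $\ell\approx3.6\,\rv$ and
$\kappa_*\rv\approx0.217$. This rough estimate uses $^6$Li data alone. It gives
a correction of the same sign and half the size.

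\section{Conclusion}
\label{sec:concl}

We have reduced the threshold problem for three distinguishable atoms to a
single equation, bounded its resonance position from both sides, and derived its
first-order range correction. The reduction and the bounds are exact within
zero-range theory. With the single-channel value of $\ell$, the excited-state
resonance of $^6$Li gives
\[
\kappa_*=0.00710(9)\,a_0^{-1},
\]
or in reduced form
\[
\kappa_*\rv=0.222(3),\qquad a_-^*/\rv=-6.80(8).
\]
The wavenumber is 4.7\% larger than that of Ref.~\cite{Huang}, a shift of five
times the uncertainty quoted there. Our uncertainty is somewhat larger because
it includes the range correction.

The new value lies within the interval $0.217$--$0.223$ found for Lennard-Jones
potentials in Table~\ref{tab:cal}. This comparison shares the input $\ell$ with
the calculations, but Eq.~(\ref{eq:a1}) gives one that is practically
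independent of it. The value $a_-^{(1)}=-161(2)\,\rv$ for $^6$Li is to be
compared with the calculated values $-161$ and $-164\,\rv$ \cite{Mestrom}. At
high field, $^6$Li thus confirms single-channel van der Waals universality at
the 2\% level. Its apparent 20\% deviation from the universal value arises from
comparing an excited state with ground states, whose range corrections are much
larger.

The difference from Cs is not removed. The measured
$a_-^{(1)}=-200(12)\,\rv$ for Cs \cite{Cs} gives $a_-^*=-8.5(5)\,\rv$ with the
same $\ell$. It is this value that disagrees with the Lennard-Jones
calculations, by about three standard deviations. Multichannel effects in Cs
\cite{WJ,Mestrom} are a natural place to look for the cause.

The main assumption that remains to be tested is the value of $\ell$ in $^6$Li.
This requires a second feature at high field. The observed atom-dimer resonances
are candidates, but they are known to show further nonuniversal shifts
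\cite{Nakajima,NU}, and their analysis would require extending the present
treatment to negative energies.

\appendix
\section{The function $\Phi$}

We set $\ab=1$. The elimination leading to Eq.~(\ref{eq:red}) also holds with
$T_j$ replaced by $T_j-rk^2/2$. To order $v$, the inequality of the scattering
lengths is then a perturbation $-v(1+T_F-rk^2/2)^{-1}$ of the bosonic problem
with range $r$. It changes $\ln\kappa_*$ by $-v(m_1+rm')$, and so $\Phi=-m'v$.
To find $m'$ we need the bosonic solution, its normalization, and the
diagonalization of $T_F-rk^2/2$, each to first order in $r$.

For $j=B,F$, define $q_j(s)=1/[2M_j(s)M_j(s-1)]$ and let
\begin{equation}
h_j(s+1)-h_j(s)=q_j(s).
\end{equation}
Substitution shows that $\hat\chi=F(1+rh_B)$ solves the bosonic equation
\[
M_B(s)\hat\chi(s)+\hat\chi(s+1)-\tfrac r2\hat\chi(s-1)=0 .
\]
Likewise, the operator $S$ defined by
$\widehat{S\chi}(s+1)=-h_F(s+1)M_F(s)\hat\chi(s)$ obeys $[T_F,S]=k^2/2$. It is
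anti-Hermitian if $h_F$ is odd about $s=1$, and then $(1+rS)\Omega$ diagonalizes
$T_F-rk^2/2$.

On $s=\frac12+i\tau$, the Cauchy solutions that are odd about $s=1$ are
\[
h_j^0(s+1)=\frac{q_j(s)}2+\frac i2\,{\rm P}\!\!\int dt\,
q_j(\tfrac12+it)\coth\pi(\tau-t).
\]
We take $h_F=h_F^0$. The function $h_B^0$ has poles at $2\pm is_0$, which are
incompatible with regularity at small $k$. They are canceled in
\begin{equation}
h_B=h_B^0+\pi\sum_\pm\rho_\pm\cot\pi(s\mp is_0)+c_0 ,
\end{equation}
where $\rho_+=\rho_-^*=-i/[2M'M_B(1+is_0)]$.

The constant $c_0$ is fixed by keeping the boundary term in
Eq.~(\ref{eq:green}) unchanged. That term is determined by the residues of the
periodic discrete Wronskian
\begin{eqnarray}
W(s)&=&\hat\chi(s+1)\hat\chi(-s)+\tfrac r2\,\hat\chi(s)\hat\chi(1-s)\nonumber\\
&=&\frac{2+2r[h_B(1+s)+h_B(1-s)]}{\cosh2\pi s_0-\cos2\pi s}\nonumber\\
&=&\frac{2(1+2rc_0)}{\cosh[2\pi s_0(1-\gamma_Br)]-\cos2\pi s}.
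\end{eqnarray}
The last step uses ${\rm Im}\,\rho_+=-s_0\gamma_B/2$. The residues are
independent of $r$ if $c_0=-\pi s_0\gamma_B\coth2\pi s_0$.

The transformed solution $\Omega^{-1}(1-rS)\chi=u_0+ru_1$ now has
$\hat u_1(s+1)=H(s)\hat u_0(s)$, where
\begin{equation}
H(s)=h_F(s+1)-\frac{M_B(s)}{M_F(s)}\,h_B(s+1).
\end{equation}
This function is listed in Table~\ref{tab:tau}, and $H(s^*)=H(s)^*$. Let
$w_1(\xi)$ be Eq.~(\ref{eq:w}) with $\hat u_0$ replaced by $H\hat u_0$ in one of
the two factors. Then
\begin{equation}
m'=\frac{2}{\|u_0\|^2}\int_0^\infty\frac{u_0u_1}{1+y}\,dy
=2\int d\xi\,w_1\left[1-\frac1{1+e^\xi}\right].
\end{equation}
The first term of the last integral is the average of $\re H$ with weight
$|\hat u_0|^2$, which is 0.166. The second is 0.046, from Table~\ref{tab:xi}.
Hence $m'=0.24$, which gives Eq.~(\ref{eq:Phi}).

\end{document}
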